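\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\stirlingone}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stirlingtwo}[2]{\genfrac{\lbrace}{\rbrace}{0pt}{}{#1}{#2}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the moment recursion for occupation times of one-dimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
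Salminen and Stenlund found a recursion for the Laplace transforms of the moments of the time that a regular one-dimensional diffusion spends on $[0,\infty)$. We give a short proof of their theorem in its full generality. When the diffusion is sampled at the points of an independent Poisson process, the normalized transforms become the tail probabilities of the index of the first negative sample, and the recursion is the renewal equation for this index. The proof needs no passage to a limit and no spectral theory. It also identifies the coefficients of the recursion, up to sign, as probabilities. From this we recover their formula for the moment generating function and their explicit moments for skew two-sided Bessel processes.
\\ \\
Keywords: occupation time, Poisson sampling, renewal equation, Green kernel, skew Bessel process
\\ \\
AMS Classification: 60J60, 60J55, 60G55
\end{abstract}

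\tableofcontents

\section{Introduction}

The study of the time that a random path spends on one side of a level goes back to L\'evy~\cite{Levy}. For a real-valued process $X$ put
\begin{equation*}
A_t := \int_0^t \ind_{[0,\infty)}(X_s)\diff s .
\end{equation*}
L\'evy showed that $A_1$ is arcsine distributed when $X$ is a Brownian motion started at~$0$. For skew two-sided Bessel processes the law of $A_1$ was determined by Barlow, Pitman and Yor~\cite{BPY}, and it belongs to a family introduced by Lamperti~\cite{Lamperti}. For a general diffusion one has a formula for the double Laplace transform of $A_t$; see Truman and Williams~\cite{TW}, Watanabe~\cite{Watanabe} and Pitman and Yor~\cite{PY}. These works use the Feynman--Kac formula, random time changes or excursion theory.

This note concerns the main theorem of Salminen and Stenlund~\cite[Theorem~5.1]{SS}, a recursion in $n$ for the Laplace transforms of $t\mapsto\EE_0(A_t^n)$. Their proof starts the diffusion at a point $x>0$. The power $A_t^n$ is expanded binomially at the hitting time of~$0$, the terms are Laplace transformed, and the result is substituted into both sides of Kac's moment formula~\cite{Kac,FP}. Then $x$ is sent to~$0$. This last step uses a lemma on hitting times~\cite[Lemma~2.1]{SS}, which is proved from a spectral representation of their densities. The later extension to diffusion spiders~\cite{SS2} follows the same route and uses the same lemma.

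Our contribution is the observation that the recursion is a renewal equation, which can be written down directly. Sample $X$ at the points of an independent Poisson process and wait for a negative sample. If the first sample is non-negative, then no negative sample can occur until $X$ has returned to~$0$, and at that moment the experiment starts afresh. Splitting according to the number of samples taken up to the return gives the recursion.

The link between moments and sampling is not new. Aurzada, D\"oring and Pitters~\cite{ADP} express moments of occupation times as persistence probabilities of a sampled process, and they use Poisson times to reduce Brownian motion and other L\'evy processes to random walks; see also Pitters~\cite{Pitters}. Lemma~\ref{lem_sampling} below is a form of their identity. A sampled diffusion is in general not a random walk, and here the return to~$0$ replaces fluctuation theory. The idea of splitting the path at the hitting time of~$0$ is retained from~\cite{SS}. Marking a path with Poisson points is also a classical device of excursion theory~\cite[Chapter~VI]{RW}, although we use no result from that theory.

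Section~\ref{sec_prelim} fixes the notation. The whole proof consists of Lemma~\ref{lem_sampling} in Section~\ref{sec_sampling} and the two identities~\eqref{eq_step1} and~\eqref{eq_step2} in Section~\ref{sec_rec}. The remaining sections are applications. They give short derivations of the other two principal results of~\cite{SS}: the moment generating function in Section~\ref{sec_mgf} and the moments for skew two-sided Bessel processes in Section~\ref{sec_bessel}.

\section{Preliminaries on diffusions}\label{sec_prelim}

We keep the assumptions and notation of~\cite{SS}. Thus $X$ is a regular conservative diffusion on an interval $I$ containing~$0$, and $I^+:=I\cap[0,\infty)$. In particular, $X$ is a strong Markov process with continuous paths. It may be transient and it may have sticky points. We write $\PP_x$ and $\EE_x$ for probability and expectation when $X_0=x$.

Let $m$ be the speed measure, $p$ the transition density with respect to~$m$, and $G_\lambda(x,y):=\int_0^\infty\ee^{-\lambda t}p(t;x,y)\diff t$, $\lambda>0$, the Green kernel. If $T$ is an exponential time with rate~$\lambda$, independent of~$X$, these definitions say that
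\begin{equation}\label{eq_green}
\PP_0(X_T\in\diff y)=\lambda\,G_\lambda(0,y)\,m(\diff y).
\end{equation}
Let $H_0:=\inf\{t\geq0:X_t=0\}$ and $\widehat f(y;\lambda):=\EE_y(\ee^{-\lambda H_0})$. The $j$th derivative of this Laplace transform with respect to $\lambda$ is
\begin{equation}\label{eq_fder}
\widehat f^{(j)}_\lambda(y;\lambda)=(-1)^j\,\EE_y\bigl(H_0^j\ee^{-\lambda H_0}\bigr),\qquad j\geq0,
\end{equation}
where $0^0=1$ and the expression under the expectation is $0$ on $\{H_0=\infty\}$.

Finally, $X$ has the \emph{scaling property} if for each $a>0$ there is $b>0$ such that $(X_{at})_{t\geq0}$ and $(bX_t)_{t\geq0}$ have the same law under~$\PP_0$. (Allowing $b=0$, as in~\cite{SS}, adds nothing: it forces $X\equiv0$, and then any $b$ will do.) Multiplication by $b$ preserves signs, so in this case $A_t$ and $tA_1$ have the same law under~$\PP_0$.

\section{Poisson sampling}\label{sec_sampling}

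The quantities to be computed, and their normalized versions, are
\begin{equation*}
\widehat A_0(\lambda;n):=\int_0^\infty\ee^{-\lambda t}\,\EE_0(A_t^n)\diff t,
\qquad
U_n:=\frac{\lambda^{n+1}}{n!}\,\widehat A_0(\lambda;n).
\end{equation*}
Let $0<T_1<T_2<\dotsb$ be the points of a Poisson process with rate~$\lambda$, independent of~$X$. We call $X_{T_i}$ the $i$th sample, and we denote the index of the first negative sample by
\begin{equation*}
N:=\inf\{i\geq1:X_{T_i}<0\}\in\{1,2,\dotsc,\infty\}.
\end{equation*}

\begin{lemma}\label{lem_sampling}
For every $n\geq1$ we have $U_n=\PP_0(N>n)$.
\end{lemma}

\begin{proof}
The vector $(T_1,\dotsc,T_n,T_{n+1})$ has density $\lambda^{n+1}\ee^{-\lambda t}$ at the point $(t_1,\dotsc,t_n,t)$, where $0<t_1<\dotsb<t_n<t$. Hence
\begin{equation*}
\PP_0(N>n)=\int_0^\infty\lambda^{n+1}\ee^{-\lambda t}\,
\EE_0\biggl(\,\int_{0<t_1<\dotsb<t_n<t}\,\prod_{i=1}^n\ind_{[0,\infty)}(X_{t_i})\diff t_1\dotsm\diff t_n\biggr)\diff t,
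\end{equation*}
and by symmetry the inner integral equals $A_t^n/n!$.
\end{proof}

\section{Recursive formula for the moments}\label{sec_rec}

\begin{theorem}[Salminen and Stenlund]\label{thm_rec}
For $\lambda>0$ and $k\geq1$ let
\begin{equation}\label{eq_D}
D_k(\lambda):=\frac{(-\lambda)^k}{(k-1)!}\int_{I^+}G_\lambda(0,y)\,\widehat f^{(k-1)}_\lambda(y;\lambda)\,m(\diff y).
\end{equation}
Then
\begin{equation}\label{eq_first}
\widehat A_0(\lambda;1)=\frac1\lambda\int_{I^+}G_\lambda(0,y)\,m(\diff y),
\end{equation}
and, for $n\geq2$,
\begin{equation}\label{eq_rec}
\widehat A_0(\lambda;n)=\frac{n!}{\lambda^{n-1}}\widehat A_0(\lambda;1)
+\frac{n!}{\lambda^{n+1}}\sum_{k=1}^{n-1}\biggl(1-\frac{\lambda^{n-k+1}}{(n-k)!}\widehat A_0(\lambda;n-k)\biggr)D_k(\lambda).
\end{equation}
If $X$ has the scaling property, then for every $\lambda>0$
\begin{align}
\EE_0(A_1)&=\lambda\int_{I^+}G_\lambda(0,y)\,m(\diff y),\label{eq_sc1}\\
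\EE_0(A_1^n)&=\EE_0(A_1)+\sum_{k=1}^{n-1}\bigl(1-\EE_0(A_1^{n-k})\bigr)D_k(\lambda).\label{eq_sc2}
\end{align}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem_sampling} we have $U_1=\PP_0(X_{T_1}\geq0)$, which is~\eqref{eq_first} in view of~\eqref{eq_green}.

Let $n\geq2$. The event $\{1<N\leq n\}$ says that the first sample is non-negative and one of the next $n-1$ samples is negative. The points $T_{i+1}-T_1$, $i\geq1$, form a Poisson process with rate~$\lambda$ independent of $(X,T_1)$. So the Markov property of $X$ at the independent time~$T_1$ gives
\begin{equation}\label{eq_step1}
U_1-U_n=\PP_0(1<N\leq n)=\int_{I^+}\lambda\,G_\lambda(0,y)\,\PP_y(N\leq n-1)\,m(\diff y).
\end{equation}

Now let $X$ start at $y\geq0$, and let $J$ be the number of sampling times in $[0,H_0]$. By continuity of the path, none of these gives a negative sample. Thus $N=\infty$ if $H_0=\infty$. Otherwise $N=J+N'$, where $N'$ is the index of the first negative sample among those taken after~$H_0$. Conditionally on~$X$ the time $H_0$ is a constant, so $J$ is Poisson distributed with mean $\lambda H_0$, and the later sampling times, measured from~$H_0$, form a Poisson process with rate~$\lambda$ independent of~$J$. Summing over the events $\{J=k-1,\ N'\leq n-k\}$ and using the strong Markov property of $X$ at~$H_0$, we get
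\begin{equation}\label{eq_step2}
\PP_y(N\leq n-1)=\sum_{k=1}^{n-1}\EE_y\biggl(\frac{(\lambda H_0)^{k-1}}{(k-1)!}\,\ee^{-\lambda H_0}\biggr)\,\PP_0(N\leq n-k).
\end{equation}

Substitute~\eqref{eq_step2} into~\eqref{eq_step1}. By~\eqref{eq_fder}, \eqref{eq_D} and Lemma~\ref{lem_sampling} the result is
\begin{equation}\label{eq_U}
U_1-U_n=-\sum_{k=1}^{n-1}D_k(\lambda)\,(1-U_{n-k}),
\end{equation}
which is~\eqref{eq_rec} after multiplication by $n!/\lambda^{n+1}$. Under the scaling property $\EE_0(A_t^n)=t^n\,\EE_0(A_1^n)$, so $U_n=\EE_0(A_1^n)$. Then \eqref{eq_first} and~\eqref{eq_U} become \eqref{eq_sc1} and~\eqref{eq_sc2}.
\end{proof}

\begin{remark}\label{rem_K}
The proof shows what the coefficients mean. Let $R:=\inf\{t\geq0:X_{T_1+t}=0\}$, and let $K$ be the number of sampling times in $[T_1,T_1+R]$. Given $X$ and~$T_1$, the variable $K-1$ is Poisson distributed with mean $\lambda R$ (and infinite if $R=\infty$). Hence
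\begin{equation}\label{eq_K}
-D_k(\lambda)=\PP_0(X_{T_1}\geq0,\ K=k).
\end{equation}
In particular $\sum_k|D_k(\lambda)|\leq1$. The event in~\eqref{eq_K} is determined by the unit rate Poisson process $(\lambda T_i)_{i\geq1}$ and the sign process $(\operatorname{sgn}X_{t/\lambda})_{t\geq0}$. This explains the fact, noted in~\cite{SS}, that $D_k(\lambda)$ does not depend on $\lambda$ under the scaling property.
\end{remark}

\begin{remark}
Identity~\eqref{eq_step2} includes the case $y=0$, where $H_0=0$ and only the term $k=1$ is present. A sticky origin therefore needs no separate treatment. The proof also applies to the time spent on $(0,\infty)$: replace $I^+$ by $I\cap(0,\infty)$, let $N$ be the index of the first non-positive sample, and note that almost surely $H_0$ is not a sampling time.
\end{remark}

\section{Moment generating function}\label{sec_mgf}

For $|z|<1$ put $\mathcal D(z):=\sum_{k\geq1}D_k(\lambda)z^k$. Then $|\mathcal D(z)|<1$ by Remark~\ref{rem_K}. Equation~\eqref{eq_U}, which is trivially true for $n=1$, says that the series $Q(z):=\sum_{n\geq1}(1-U_n)z^n$ satisfies $(1+\mathcal D(z))\,Q(z)=(1-U_1)z/(1-z)$. Therefore
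\begin{equation}\label{eq_gf}
\sum_{n\geq1}U_nz^n=\frac{z}{1-z}\biggl(1-\frac{1-U_1}{1+\mathcal D(z)}\biggr).
\end{equation}
This is the formula of~\cite[Theorem~4.1]{SS} for the diffusion started at~$0$, written in a different variable.

\begin{corollary}[Salminen and Stenlund]
Let $T$ be exponential with rate $\lambda$ and independent of~$X$. For $r\geq0$,
\begin{equation}\label{eq_mgf}
\EE_0(\ee^{-rA_T})=\frac1{\lambda+r}\left(\lambda+r\,
\frac{1-\lambda\int_{I^+}G_\lambda(0,y)\,m(\diff y)}
{1+r\int_{I^+}G_\lambda(0,y)\,\widehat f(y;\lambda+r)\,m(\diff y)}\right).
\end{equation}
\end{corollary}

\begin{proof}
First let $r<\lambda$ and take $z=-r/\lambda$. We have $U_n=\EE_0((\lambda A_T)^n)/n!$. Summing exponential series, which is allowed since $U_n\leq1$ and $|D_k(\lambda)|\leq1$, gives
\begin{equation*}
1+\sum_{n\geq1}U_nz^n=\EE_0(\ee^{-rA_T}),\qquad
\mathcal D(z)=r\int_{I^+}G_\lambda(0,y)\,\widehat f(y;\lambda+r)\,m(\diff y).
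\end{equation*}
So~\eqref{eq_mgf} follows from~\eqref{eq_gf} and~\eqref{eq_first}. As functions of~$r$, the left side of~\eqref{eq_mgf} and the integral in the denominator are Laplace transforms of finite positive measures. Both sides of~\eqref{eq_mgf} are thus real analytic on $(0,\infty)$, and the identity extends to all $r\geq0$.
\end{proof}

\section{Example: skew two-sided Bessel processes}\label{sec_bessel}

Let $\nu\in(-1,0)$ and $\beta\in(0,1)$. The skew two-sided Bessel process $X$ is obtained from a Bessel process of dimension $2+2\nu$, instantaneously reflected at~$0$, by giving its excursions independent signs, positive with probability~$\beta$; see~\cite{BPY}. It has the scaling property. Write $Z_a$ for a gamma variable with shape $a$ and unit scale. We use two classical facts about Bessel processes; see, e.g.,~\cite{GY}.
\begin{itemize}
\item[(i)] Under $\PP_0$, for $t>0$, the variable $X_t^2$ has the law of $2tZ_{1+\nu}$. By construction, the event $\{X_t\geq0\}$ is independent of $X_t^2$ and has probability~$\beta$.
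\item[(ii)] Under $\PP_y$, for $y>0$, the time $H_0$ has the law of $y^2/(2Z_{-\nu})$.
\end{itemize}
The unsigned Stirling numbers of the first kind and the Stirling numbers of the second kind are given by
\begin{equation}\label{eq_stirling}
\frac{(-\log(1-z))^k}{k!}=\sum_{n\geq k}\stirlingone nk\frac{z^n}{n!},
\qquad
\frac{(\ee^x-1)^j}{j!}=\sum_{k\geq j}\stirlingtwo kj\frac{x^k}{k!}.
\end{equation}
The next statement combines Theorems~6.2 and~6.4 of~\cite{SS}.

\begin{theorem}[Salminen and Stenlund]
For the skew two-sided Bessel process and $n\geq1$,
\begin{align}
\EE_0(A_1^n)&=\beta\binom{\nu+n-1}{n-1}-\beta\sum_{k=1}^{n-1}\binom{\nu+k-1}{k}\EE_0(A_1^{n-k})\label{eq_besrec}\\
&=\frac1{(n-1)!}\sum_{k=1}^n\sum_{j=1}^k(-1)^{j-1}(j-1)!\stirlingone nk\stirlingtwo kj\nu^{k-1}\beta^j.\label{eq_besmom}
\end{align}
\end{theorem}

\begin{proof}
By~(i) we have $U_1=\beta$. Condition on $\{X_{T_1}\geq0\}$. By (i), (ii) and the Markov property, the variable $\lambda R$ of Remark~\ref{rem_K} has the law of
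\begin{equation*}
\xi\,\frac{Z_{1+\nu}}{Z_{-\nu}}=\xi\,\frac{1-W}{W},\qquad W:=\frac{Z_{-\nu}}{Z_{-\nu}+Z_{1+\nu}}.
\end{equation*}
Here $\xi=\lambda T_1$ is standard exponential, the variables $\xi$, $Z_{1+\nu}$, $Z_{-\nu}$ are independent, and $W$ has the beta law with parameters $(-\nu,1+\nu)$. For a constant $c>0$, a Poisson variable with random mean $c\,\xi$ equals $k-1$ with probability $c^{k-1}/(1+c)^k$. Taking $c=(1-W)/W$ and using~\eqref{eq_K}, we obtain
\begin{equation*}
D_k(\lambda)=-\beta\,\EE\bigl(W(1-W)^{k-1}\bigr)=\beta\,\frac{\nu(\nu+1)\dotsm(\nu+k-1)}{k!}=\beta\binom{\nu+k-1}{k}.
\end{equation*}
Since $\sum_{k=0}^{n-1}\binom{\nu+k-1}{k}=\binom{\nu+n-1}{n-1}$ by Pascal's rule, \eqref{eq_sc2} becomes~\eqref{eq_besrec}.

The binomial series gives $\mathcal D(z)=\beta((1-z)^{-\nu}-1)$, so \eqref{eq_gf} reads
\begin{equation*}
\sum_{n\geq1}\EE_0(A_1^n)\,z^{n-1}=\frac{\beta(1-z)^{-\nu-1}}{1+\mathcal D(z)}=\frac1\nu\,\frac{\mathcal D'(z)}{1+\mathcal D(z)}.
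\end{equation*}
Integrate from $0$ and put $s:=-\log(1-z)$. For small $|z|$ this yields
\begin{equation*}
\sum_{n\geq1}\EE_0(A_1^n)\,\frac{z^n}{n}=\frac1\nu\log\bigl(1+\beta(\ee^{\nu s}-1)\bigr)
=\frac1\nu\sum_{j\geq1}\frac{(-1)^{j-1}\beta^j}{j}\,(\ee^{\nu s}-1)^j.
\end{equation*}
Expand by~\eqref{eq_stirling}, first in powers of $s$ and then in powers of~$z$. Comparing the coefficients of $z^n$ gives~\eqref{eq_besmom}.
\end{proof}

\begin{remark}
The conditional law of $K$ found above is the Sibuya distribution with parameter~$-\nu$. Its representation as a mixed Poisson law is known; see Devroye~\cite{Devroye}. For the relation between Lamperti's laws and random partitions obtained by sampling we refer to Pitman~\cite{Pitman}, and for more on the sum in~\eqref{eq_besmom} to Stenlund~\cite{Stenlund}.
\end{remark}

\end{document}
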